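\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\ep{\varepsilon}
\def\del{\partial}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\ZZ{\mathbf Z}

\title[Cocycle deformations and the double]{Cocycle deformations of
pointed Hopf algebras and the cohomology of the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of the theorem of Grunenfelder
and Mastnak that the liftings of a Nichols algebra of special finite
Cartan type over a finite abelian group are cocycle deformations of each
other. The obstructions to twisting a lifting into its associated graded
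Hopf algebra $A$ lie in the third cohomology of the Drinfel'd double of
$A$, and Weyl group symmetry forces this cohomology to vanish. Neither a
list of the liftings nor a presentation of the Nichols algebra is needed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Let $k$ be an algebraically closed field of characteristic zero, $G$ a
finite abelian group and $V$ a crossed (Yetter-Drinfel'd) $kG$-module
with Nichols algebra $\cB(V)$. The classification of finite dimensional
pointed Hopf algebras in \cite{AS} rests on the study of the liftings of
$A=\cB(V)\#kG$, that is, of the Hopf algebras whose coradical filtration
has $A$ as associated graded Hopf algebra. The main theorem of \cite{GM}
states that if $V$ is of special finite Cartan type, then any two
liftings of $A$ are cocycle deformations of each other. The purpose of
this paper is to prove this without finding out what the liftings are.

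The proof in \cite{GM} starts from the list of liftings in \cite{AS} and
writes its members as quotients by conjugate Hopf ideals. It then applies
the results of Masuoka \cite{Ma1} and Schauenburg \cite{Sch2} on biGalois
objects. A certain algebra has to be non-zero for this to work, which was
verified in \cite[Appendix]{Ma2}. At roots of unity of small order there
are further liftings, in which the quantum Serre relations are deformed
(see \cite{BDR}). These are covered by Angiono and Garc\'\i a Iglesias
\cite{AG}, who treat all finite dimensional Nichols algebras of diagonal
type by the method of \cite{AAGMV}. They deform the defining relations of
$\cB(V)$ in stages, and check case by case that the resulting algebras
are non-zero.

Our proof has two steps. First, if non-trivial associators are allowed
along the way, a lifting can be twisted into $A$ one degree at a time,
with obstructions in $\Ext^3_{D(A)}(k,k)$, where $D(A)$ is the Drinfel'd
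double. Second, this group is zero. Each of its weights is nearly
positive or nearly negative, and the weights are transported by the
simple reflections. Some simple reflection must therefore take a weight
of the first kind to one of the second. Such a weight involves at most
three simple roots and is easily excluded.

Besides textbook material and the finite dimensionality of $\cB(V)$, we
quote two general results, neither of which concerns liftings:
Taillefer's description of bialgebra cohomology (Theorem \ref{tail}) and
the existence of Lusztig isomorphisms (Theorem \ref{lus}). Root vectors,
linking data and Galois objects do not occur, and small orders need no
separate treatment. Section \ref{s1} collects what we need about Nichols
algebras, and the two steps occupy Sections \ref{s2} and \ref{s3}. The
theorem is deduced in Section \ref{s4}, where we also discuss its dual
and general diagonal braidings.

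The first step is an instance of the deformation theory of Gerstenhaber
and Schack \cite{GS}, which was applied to liftings in \cite{DCY, MW}.
Removing an associator degree by degree is an argument of Etingof and
Gelaki \cite[Proposition 2.3]{EG}. The closest precedent is \cite{AAM},
where a lifting is shown to be a cocycle deformation of some bosonization
if the third Hochschild cohomology of $\cB(V)$ in the category of crossed
modules vanishes; rigidity of $\cB(V)$ in that category is proved in
\cite{AKM}. We work with the double instead, because it has the Weyl
group symmetry. Estimating cohomology by filtrations and weights is
familiar from \cite{GK}, where the odd cohomology of $u_q(\mathfrak g)$
is shown to vanish for $q$ of odd order above the Coxeter number. The
congruences at the end of Section \ref{s3} are of the kind used in
\cite[Section 5]{AS} to prove generation in degree one.

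\section{Nichols algebras over finite abelian groups}\label{s1}

\subsection{Data of Cartan type} A datum $\cD$ of finite Cartan type
consists of elements $g_1,\ldots,g_\theta\in G$, characters
$\chi_1,\ldots,\chi_\theta\in\widehat G$ and a Cartan matrix $(a_{ij})$
of finite type, such that the scalars $q_{ij}=\chi_j(g_i)$ satisfy
$q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. It is \emph{special} if
the order $N_i$ of $q_{ii}$ is odd for all $i$, and prime to $3$ when $i$
lies in a component of type $G_2$. We assume this until Subsection
\ref{diag}. Since $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$, the number $N_i$ is
constant on each component of the Dynkin diagram. For $i\ne j$ put
$m_{ij}=-a_{ij}$. Then $m_{ij}<N_i$, so that
\begin{equation}\label{mij}
m_{ij}=\min\{s\ge0\mid s+1=N_i\ \text{ or }\ q_{ii}^sq_{ij}q_{ji}=1\}.
\end{equation}

Let $\alpha_1,\ldots,\alpha_\theta$ be the standard basis of
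$\ZZ^\theta$. For a \emph{weight} $\gamma=\sum n_j\alpha_j$, of
\emph{height} $\sum n_j$, write
$$g_\gamma=\prod g_j^{n_j},\quad \chi_\gamma=\prod\chi_j^{n_j},\quad
a_i(\gamma)=\sum_j a_{ij}n_j,\quad
s_i\gamma=\gamma-a_i(\gamma)\alpha_i.$$
The Cartan condition gives
\begin{equation}\label{cartan}
\chi_\gamma(g_i)\chi_i(g_\gamma)=q_{ii}^{a_i(\gamma)},
\end{equation}
and hence the quadratic form $\gamma\mapsto\chi_\gamma(g_\gamma)$ is
invariant under $s_i$. The reflected datum $s_i\cD$, defined by
$g_j'=g_{s_i\alpha_j}$ and $\chi_j'=\chi_{s_i\alpha_j}$, is therefore
special, with the same Cartan matrix and the same orders $N_j$. Clearly
$s_is_i\cD=\cD$.

The crossed module $V=V(\cD)$ has a basis $x_1,\ldots,x_\theta$ with
coaction $x_i\mapsto g_i\ot x_i$ and action $g\cdot x_i=\chi_i(g)x_i$.
Such crossed modules are said to be of special finite Cartan type. The
Nichols algebra $R=\cB(V)=T(V)/J$, where $J$ is the kernel of the quantum
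symmetrizer, is finite dimensional \cite[Section 5]{AS}. It is graded by
weights, with $x_i$ of weight $\alpha_i$. The skew derivations of $T(V)$
given by
$$d_i(x_j)=\delta_{ij},\qquad d_i(uv)=u\,d_i(v)+d_i(u)(g_i\cdot v)$$
descend to $R$, where their common kernel is $k$ \cite[Section 2]{AS1}.

\subsection{Some relations} Let $P_n$ be the set of weights occurring in
$\Tor_n^R(k,k)$. Its elements have non-negative coordinates and height at
least $n$. We have $P_0=\{0\}$ and
$P_1=\{\alpha_1,\ldots,\alpha_\theta\}$, while $P_2$ is the set of
weights of the space $J/(VJ+JV)$ of minimal relations. The following
well-known computation is all that we need to know about $J$.

\begin{Lemma}\label{rel} Let $i\ne j$.
\begin{enumerate}
\item If $n\alpha_i\in P_2$ then $n=N_i$. If $n\alpha_i\in P_3$ then
$n=N_i+1$.
\item If $n\alpha_i+\alpha_j\in P_2$ then $n=1+m_{ij}$ and $n<N_i$.
\end{enumerate}
\end{Lemma}

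\begin{proof} Write $x=x_i$, $q=q_{ii}$ and $N=N_i$. Since
$d_i(x^b)=(1+q+\cdots+q^{b-1})x^{b-1}$, the subalgebra of $R$ generated
by $x$ is $k[x]/(x^N)$. Only this subalgebra contributes to the bar
complex of $R$ in weight $n\alpha_i$. The minimal resolution of its
trivial module has differentials $x,x^{N-1},x,\ldots$, which proves (1).

Put $y_0=x_j$ and $y_{a+1}=xy_a-(g_i\cdot y_a)x$. The elements $y_ax^b$
with $a+b=n$ form a basis of $T(V)$ in weight $n\alpha_i+\alpha_j$. By
induction on $a$,
$$d_i(y_a)=0,\qquad
d_j(y_a)=\prod_{s=0}^{a-1}(1-q^sq_{ij}q_{ji})\,x^a,$$
so $y_a\in J$ if and only if $a>m_{ij}$, by \eqref{mij}. The $y_ax^b$
with $a\le m_{ij}$ and $b<N$ are linearly independent in $R$, as one sees
by applying $d_i^b$ to a homogeneous relation, with $b$ the largest
exponent occurring in it. Thus in the weights $n\alpha_i+\alpha_j$ the
ideal $J$ agrees with the ideal generated by $x^N$ and $y_{1+m_{ij}}$,
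and a minimal relation can only occur for $n=1+m_{ij}\le N$. If $n=N$
there is none, since the $q$-binomial formula gives
$y_N=x^Nx_j-q_{ij}^Nx_jx^N\in VJ+JV$.
\end{proof}

\section{Cocycle deformations and bialgebra cohomology}\label{s2}

In this section $(A,m,\Delta)$ is any finite dimensional
$\mathbf N$-graded Hopf algebra.

\subsection{Bialgebra cohomology} Regard $A^{\ot q}$ as a bimodule by the
diagonal actions and $A^{\ot p}$ as a bicomodule by the codiagonal
coactions $\lambda$ and $\rho$; here $A^{\ot0}=k$ is trivial. The spaces
$C^{p,q}=\Hom(A^{\ot p},A^{\ot q})$, for $p,q\ge0$, carry the commuting
differentials
\begin{align*}
\del^hf(a_0,\ldots,a_p)&=a_0f(a_1,\ldots,a_p)
+\sum_{r=1}^p(-1)^rf(\ldots,a_{r-1}a_r,\ldots)\\
&\qquad+(-1)^{p+1}f(a_0,\ldots,a_{p-1})a_p,\\
\del^cf&=(1\ot f)\lambda+\sum_{r=1}^q(-1)^r\Delta_rf
+(-1)^{q+1}(f\ot1)\rho,
\end{align*}
where $\Delta_r$ applies $\Delta$ to the $r$-th factor. The bialgebra
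cohomology $H_b^*(A)$ is the cohomology of the total complex, with
$\del=\del^h+(-1)^p\del^c$ on $C^{p,q}$ \cite{GS}. It is important here
that the edges $p=0$ and $q=0$ are included. The same cohomology is
obtained from the normalized cochains, which vanish when an argument is
$1$ and take values in $(\ker\ep)^{\ot q}$. The differentials preserve
the degree of homogeneous maps.

\begin{Theorem}\cite{Ta}\label{tail}
$H_b^*(A)\cong\Ext^*_{D(A)}(k,k)$.
\end{Theorem}

This holds for formal reasons. The double complex consists of the Hopf
bimodule maps from the bar resolution of $A$ to its cobar resolution.
There are no higher extensions between the terms of the two resolutions,
so it computes $\Ext^*(A,A)$ in the category of Hopf bimodules. That
category is equivalent to the category of $D(A)$-modules, with $A$
corresponding to $k$ \cite{Sch1}.

\subsection{Twisting} We recall the duals of some notions from
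\cite[Chapter XV]{Ka}, writing $*$ for convolution. A coquasi-bialgebra
$H$ has a multiplication $\mu$, a comultiplication $\delta$ and a
convolution invertible associator $\Phi\colon H^{\ot3}\to k$, such that
\begin{gather*}
(\ep\ot\Phi)*\Phi(1\ot\mu\ot1)*(\Phi\ot\ep)
=\Phi(1\ot1\ot\mu)*\Phi(\mu\ot1\ot1),\\
\mu(1\ot\mu)*\Phi=\Phi*\mu(\mu\ot1),\\
(\mu\ot\mu)\tau_{23}(\delta\ot\delta)=\delta\mu,\\
(1\ot\delta)\delta=(\delta\ot1)\delta,
\end{gather*}
where $\tau_{23}$ exchanges the middle factors. The unit and counit obey
the same axioms as in a bialgebra, and $\Phi$ is normalized, i.e.\ it
agrees with $\ep$ when one argument is $1$.

For any normalized convolution invertible $\sigma\colon H\ot H\to k$, the
twist $H_\sigma$ is the coquasi-bialgebra with the same coalgebra and
$$\mu_\sigma=\sigma*\mu*\sigma^{-1},\qquad
\Phi_\sigma=(\ep\ot\sigma)*\sigma(1\ot\mu)*\Phi*
\sigma^{-1}(\mu\ot1)*(\sigma^{-1}\ot\ep).$$
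Since $(H_\sigma)_{\sigma'}=H_{\sigma'*\sigma}$, being isomorphic to a
twist is an equivalence relation. If $\Phi=\ep$, then $\Phi_\sigma=\ep$
is exactly the cocycle condition
$$(\ep\ot\sigma)*\sigma(1\ot\mu)=(\sigma\ot\ep)*\sigma(\mu\ot1).$$
Thus two Hopf algebras, taken with trivial associators, are equivalent in
this sense if and only if they are cocycle deformations of each other.

\begin{Proposition}\label{crit} Suppose that $H_b^3(A)=0$. Then every
Hopf algebra $H$ with a Hopf algebra filtration
$H_0\subset H_1\subset\cdots$ such that $\gr H\cong A$ as graded Hopf
algebras is a cocycle deformation of $A$.
\end{Proposition}

\begin{proof} Consider coquasi-bialgebra structures $(\mu,\delta,\Phi)$
on the vector space $A$, with the unit and counit of $A$. For $n\ge1$
call such a structure \emph{$n$-trivial} if $\mu-m$, $\delta-\Delta$ and
$\Phi-\ep$ are sums of homogeneous maps of degree $\le-n$. Choosing a
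complement of $H_{r-1}$ in $H_r$ inside $\ker\ep$ for each $r\ge1$
identifies $H$ with a $1$-trivial structure. Since $A$ is finite
dimensional, the only $n$-trivial structure for large $n$ is
$(m,\Delta,\ep)$. So it suffices to show that every $n$-trivial structure
has a twist isomorphic to an $(n+1)$-trivial one.

Let $\phi\in C^{3,0}$, $\mu_n\in C^{2,1}$ and $\delta_n\in C^{1,2}$ be
the components of degree $-n$ of $\Phi$, $\mu$ and $\delta$. They are
normalized cochains. In degree $-n$ the four axioms read, in order,
$$\del^h\phi=0,\quad \del^h\mu_n+\del^c\phi=0,\quad
\del^h\delta_n+\del^c\mu_n=0,\quad \del^c\delta_n=0.$$
This says that $-\phi+\mu_n+\delta_n$ is a $3$-cocycle. By hypothesis it
is the coboundary of a normalized $2$-cochain of degree $-n$. As
$C^{0,2}=A\ot A$ is zero in negative degrees, this cochain is $\zeta+f$
with $\zeta\colon A\ot A\to k$ and $f\colon A\to A$, and
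$$\phi=-\del^h\zeta,\qquad \mu_n=\del^c\zeta+\del^hf,\qquad
\delta_n=-\del^cf.$$
Both $\zeta$ and $f$ lower degrees, so $\sigma=\ep+\zeta$ is convolution
invertible and $F=1+f$ is bijective. Moreover $\sigma$ is normalized and
$F$ preserves unit and counit. Twist by $\sigma$ and then transport the
structure along $F$. Both operations preserve $n$-triviality. In degree
$-n$ the first adds $\del^h\zeta$ to the associator and
$\zeta*m-m*\zeta=-\del^c\zeta$ to the multiplication. The second adds
$$fm-m(f\ot1+1\ot f)=-\del^hf\quad\text{and}\quad
(f\ot1+1\ot f)\Delta-\Delta f=\del^cf$$
to the multiplication and the comultiplication, respectively, and nothing
to the associator. The three components of degree $-n$ are now zero.
\end{proof}

\section{The cohomology of the Drinfel'd double}\label{s3}

\subsection{The double and its reflections} Now let $A=R\#kG$, where
$R=\cB(V(\cD))$, and write $D=D(\cD)$ for its double. We recall the
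standard description of $D$. Let $R^t$ be the Nichols algebra of the
transposed matrix $(q_{ji})$. Reversal of words intertwines the two
quantum symmetrizers, so $R^t\cong R^{op}$. The functionals $\xi_i$ of
degree $-1$ given by $\xi_i(x_jg)=\delta_{ij}$ generate a copy of $R^t$,
and $A^*=R^t\#k\widehat G$. Put $\Gamma=G\times\widehat G$, $E_i=x_i$ and
$F_i=-\xi_i$. Multiplication $R^t\ot k\Gamma\ot R\to D$ is bijective, and
the commutation rule of the double \cite[IX.4]{Ka} gives
\begin{equation}\label{ef}
E_iF_j-F_jE_i=\delta_{ij}(g_i-\chi_i).
\end{equation}
The augmented algebra $D$ is graded by weights, with $E_i$, $F_i$ and
$\Gamma$ of weights $\alpha_i$, $-\alpha_i$ and $0$. Conjugation by
$(g,\eta)\in\Gamma$ acts on an element $u$ of weight $\gamma$ by
\begin{equation}\label{act}
(g,\eta)\cdot u=\chi_\gamma(g)\eta(g_\gamma)^{-1}u.
\end{equation}

Let $U(\cD)=R^t\ot k[K_i^{\pm1},L_i^{\pm1}\mid 1\le i\le\theta]\ot R$ be
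the algebra defined in the same way, with independent commuting variables
$K_i$, $L_i$ in place of $g_i$, $\chi_i$. Thus
$E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i)$, and conjugation by $K_i$ and $L_i$
is the action \eqref{act} of $g_i$ and $\chi_i$. The monomials $K_\gamma$
and $L_\gamma$ are formed like $g_\gamma$ and $\chi_\gamma$. If $\Gamma$
acts on $U(\cD)$ by \eqref{act}, then
\begin{equation}\label{quot}
D(\cD)=(U(\cD)\rtimes\Gamma)/
(K_\gamma-g_\gamma,\ L_\gamma-\chi_\gamma\mid\gamma\in\ZZ^\theta),
\end{equation}
since the right hand side maps onto $D$ and is spanned by
$R^t\,k\Gamma\,R$. In view of \eqref{mij}, our $s_i$ are the reflections
used by Heckenberger, whose version of Lusztig's isomorphisms reads as
follows (see also \cite[Section 2]{An2}).

\begin{Theorem}\cite[Section 6]{He2}\label{lus} There is an algebra
isomorphism $T_i\colon U(\cD)\to U(s_i\cD)$ which sends elements of
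weight $\gamma$ to elements of weight $s_i\gamma$ and satisfies
$T_i(K_\gamma)=K_{s_i\gamma}$ and $T_i(L_\gamma)=L_{s_i\gamma}$.
\end{Theorem}

Let $\Omega(\cD)$ be the set of weights occurring in $\Tor_3^D(k,k)$.

\begin{Lemma}\label{sym} $\Omega(s_i\cD)=s_i\Omega(\cD)$.
\end{Lemma}

\begin{proof} In the datum $s_i\cD$ we have $g'_{s_i\gamma}=g_\gamma$ and
$\chi'_{s_i\gamma}=\chi_\gamma$. Hence $T_i$ is $\Gamma$-equivariant, and
its extension by the identity of $\Gamma$ matches the ideals in
\eqref{quot}. It induces an algebra isomorphism $D(\cD)\to D(s_i\cD)$
which acts on weights by $s_i$. This isomorphism preserves the counit,
because it fixes $\Gamma$ and sends each $E_j$ and $F_j$ to an element of
non-zero weight.
\end{proof}

\subsection{Vanishing in degree three} Put
$$P(\cD)=P_3\cup\{\beta-\alpha_l\mid\beta\in P_2,\ 1\le l\le\theta\}.$$
An element $\gamma\in P(\cD)$ has positive height and at most one
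negative coordinate. If its $l$-th coordinate is negative, then that
coordinate is $-1$ and $\gamma+\alpha_l\in P_2$.

\begin{Lemma}\label{wts} If $\gamma\in\Omega(\cD)$, then $g_\gamma=1$,
$\chi_\gamma=\ep$, and $\gamma$ or $-\gamma$ lies in $P(\cD)$.
\end{Lemma}

\begin{proof} Filter $D$ by placing $\Gamma$ in degree $0$ and the
$E_i,F_i$ in degree $1$. By \eqref{ef},
$\gr D=(R\ot R^t)\rtimes\Gamma$, with the ordinary tensor product of
algebras. The induced filtration of the bar complex is finite in each
homological degree and respects weights. Hence every weight of
$\Tor_3^D(k,k)$ occurs in
$$\Tor_3^{\gr D}(k,k)=\bigoplus_{p+q=3}
\bigl(\Tor_p^R(k,k)\ot\Tor_q^{R^t}(k,k)\bigr)^\Gamma,$$
where we have used the K\"unneth formula and the semisimplicity of
$k\Gamma$. By \eqref{act}, invariance under $\Gamma$ means that
$g_\gamma=1$ and $\chi_\gamma=\ep$. Since $R^t\cong R^{op}$ and $F_i$ has
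weight $-\alpha_i$, the set of weights of $\Tor_q^{R^t}(k,k)$ is $-P_q$.
So $\gamma\in P(\cD)$ if $p>q$, and $-\gamma\in P(\cD)$ if $p<q$.
\end{proof}

\begin{Theorem}\label{van} For every special datum of finite Cartan type,
$\Ext^3_D(k,k)=0$.
\end{Theorem}

\begin{proof} The space $\Ext_D^3(k,k)$ is dual to $\Tor_3^D(k,k)$.
Suppose that $\Omega(\cD)$ contains a weight, and apply the longest
element of the Weyl group to the weight and to the datum, one simple
reflection at a time. By Lemmas \ref{sym} and \ref{wts} the height is
never zero along the way, and at the end it has changed sign. So it
changes sign at some step $s_i$. After renaming the datum and the weight,
we have
$$\gamma\in P(\cD),\qquad \gamma':=-s_i\gamma\in P(s_i\cD),\qquad
g_\gamma=1,\qquad\chi_\gamma=\ep.$$
These conditions are symmetric in $(\cD,\gamma)$ and $(s_i\cD,\gamma')$.
Away from the index $i$, the coordinates of $\gamma'$ are the negatives
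of those of $\gamma$. Hence, away from $i$, the weight $\gamma$ has at
most one coordinate $-1$, at most one coordinate $+1$, and no other
non-zero coordinate. Up to the symmetry there are three cases, in which
$i,j,l$ denote distinct indices.

\smallskip
\emph{Case 1: $\gamma=n\alpha_i$.} Here $q_{ii}^n=\chi_\gamma(g_i)=1$, so
$n$ is a positive multiple of $N_i$. But Lemma \ref{rel} shows that
$n\alpha_i\in P(\cD)$ requires $n=N_i+1$ or $n<N_i$.

\smallskip
\emph{Case 2: $\gamma=n\alpha_i-\alpha_l$.} Here $n\alpha_i\in P_2$, so
$n=N_i$. Then $g_l=g_i^{N_i}$ and $\chi_l=\chi_i^{N_i}$, which gives the
contradiction $q_{ll}=1$.

\smallskip
\emph{Case 3: $\gamma=n\alpha_i+\alpha_j-\alpha_l$.} Lemma \ref{rel}(2),
applied to both data, gives
$$\gamma=(1+m_{ij})\alpha_i+\alpha_j-\alpha_l,\qquad
\gamma'=(1+m_{il})\alpha_i+\alpha_l-\alpha_j.$$
By \eqref{cartan}, $N_r$ divides $e_r$ for $r=i,j,l$, where
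\begin{align*}
e_i&=a_i(\gamma)=2+m_{ij}+m_{il},\\
e_j&=-a_j(\gamma')=2+(1+m_{il})m_{ji}+m_{jl},\\
e_l&=-a_l(\gamma)=2+(1+m_{ij})m_{li}+m_{lj}.
\end{align*}
No $e_r$ equals $2$, because $N_r\ge3$. So the Dynkin diagram on
$\{i,j,l\}$ has no isolated vertex. It is therefore of type $A_3$, $B_3$
or $C_3$, and $N_i=N_j=N_l=N$. If $r$ is its middle vertex and $u,v$ are
its ends, then $e_r=2+m_{ru}+m_{rv}\in\{4,5\}$. As $N$ is odd, we get
$N=5$ and $\{m_{ru},m_{rv}\}=\{1,2\}$, and hence $m_{ur}=m_{vr}=1$. If
$i$ is an end, then $e_i=3$. If $i$ is the middle vertex, then
$\{e_j,e_l\}=\{4,5\}$. In either case one of the three numbers is not
divisible by $5$, a contradiction.
\end{proof}

\section{Liftings and their duals}\label{s4}

\subsection{Liftings of Cartan type} We can now prove the main theorem of
\cite{GM}.

\begin{Theorem}\label{main} Let $V$ be a crossed module of special finite
Cartan type over a finite abelian group $G$, and let $A=\cB(V)\#kG$. If
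$H$ and $H'$ are liftings of $A$, then:
\begin{enumerate}
\item $H$ and $H'$ are cocycle deformations of each other;
\item $H$ and $H'$ are monoidally Morita-Takeuchi equivalent, that is,
they have $k$-linearly monoidally equivalent categories of comodules.
\end{enumerate}
\end{Theorem}

\begin{proof} Theorems \ref{tail} and \ref{van} give $H_b^3(A)=0$. By
Proposition \ref{crit} both $H$ and $H'$ are cocycle deformations of $A$,
so $H'\cong H_\sigma$ for a cocycle $\sigma$ on $H$. The identity functor
on left comodules, with the monoidal structure
$v\ot w\mapsto\sigma(v_{-1},w_{-1})v_0\ot w_0$, then gives (2).
\end{proof}

\begin{Corollary} A finite dimensional pointed Hopf algebra $H$, whose
group of grouplike elements is abelian of order prime to $2$, $3$, $5$
and $7$, is a cocycle deformation of $\gr H$ and is monoidally
Morita-Takeuchi equivalent to it.
\end{Corollary}

\begin{proof} As in \cite{GM}, we take from \cite[Sections 5 and 6]{AS}
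that $\gr H\cong\cB(V)\#kG$ with $V$ of special finite Cartan type. Now
apply Theorem \ref{main}.
\end{proof}

\begin{Corollary} Let $A$ be as in Theorem \ref{main}, and let $H$ be a
finite dimensional Hopf algebra whose Jacobson radical is a Hopf ideal.
If the graded Hopf algebra of the radical filtration is isomorphic to
$A$, then $H$ is isomorphic to a Drinfel'd twist of $A$.
\end{Corollary}

\begin{proof} The dual $H^*$ is a lifting of $A^*=R^t\#k\widehat G$, and
the transposed datum is again special. A cocycle on $A^*$ is a Drinfel'd
twist for $A$.
\end{proof}

\subsection{Other diagonal braidings}\label{diag} The Cartan hypothesis
was essential only in Case 3 above. In general that case is excluded by a
theorem of Angiono, Kochetov and Mastnak \cite[Section 6]{AKM}: if $G$ is
abelian and $\cB(V)=T(V)/J$ is finite dimensional, then there is no
non-zero map of crossed modules $J/(VJ+JV)\to V$. Their proof depends on
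the explicit relations in \cite{An1}, so the following extension is not
elementary in the way Theorem \ref{main} is. It recovers the cocycle
deformation theorem of \cite{AG} for finite abelian groups, without the
case by case construction of Galois objects.

\begin{Theorem} Let $V$ be a crossed module over a finite abelian group
$G$ such that $A=\cB(V)\#kG$ is finite dimensional. Then $H_b^3(A)=0$,
and every lifting of $A$ is a cocycle deformation of $A$.
\end{Theorem}

\begin{proof} The crossed module $V$ is given by pairs $(g_i,\chi_i)$,
and $q_{ii}\ne1$ since $\cB(V)$ is finite dimensional. Define
$m_{ij}=-a_{ij}$ by \eqref{mij} and put $a_{ii}=2$. The reflections $s_i$
now depend on the datum and generate its Weyl groupoid. The reflected
data again have finite dimensional Nichols algebras, and a longest
element of the groupoid sends the simple roots to the negatives of the
simple roots \cite{He1, HY}. Theorem \ref{lus} is proved in \cite{He2} in
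this generality. Lemmas \ref{rel}, \ref{sym} and \ref{wts}, and the proof
of Theorem \ref{van} up to the end of Case 2, therefore apply unchanged.
In Case 3 the weight $\beta=\gamma+\alpha_l\in P_2$ satisfies
$g_\beta=g_l$ and $\chi_\beta=\chi_l$. This yields a non-zero map of
crossed modules $J/(VJ+JV)\to V$, contrary to the theorem just quoted.
Now apply Theorem \ref{tail} and Proposition \ref{crit}.
\end{proof}

\end{document}
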